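\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{A leave-one-out approach to convergence rates\\ in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yuan and Cai (2010) that the smoothness regularized estimator in functional linear regression attains the minimax rate in every norm between the prediction norm and the norm of the reproducing kernel Hilbert space. The proof compares the minimized criterion with its value at the truth, rewrites one residual by the leave-one-out identity, and applies the Paley--Zygmund inequality at a single new observation. It needs neither a bias--variance decomposition nor any estimate for the sample covariance operator. The intercept, the null space of the penalty and a nonzero mean of the predictor are covered by the same argument. The matching lower bound is proved for each design distribution separately.
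\end{abstract}

\section{Introduction}

Let a scalar response $Y$ depend on a random function $X$ according to the functional linear model
\begin{equation}\label{eq:model}
Y=\eta_0(X)+\varepsilon,\qquad \eta_0(x)=\alpha_0+\int_\cT x(t)\beta_0(t)\,dt .
\end{equation}
The set $\cT$ is compact in a Euclidean space, $E\|X\|_{\cL_2}^2<\infty$, and for some $\sigma>0$ the noise satisfies
\begin{equation}\label{eq:noise}
E(\varepsilon\mid X)=0,\qquad E(\varepsilon^2\mid X)\le\sigma^2 .
\end{equation}
The slope $\beta_0$ belongs to a reproducing kernel Hilbert space (RKHS) $\cH\subset\cL_2(\cT)$. Given independent copies $(x_1,y_1),\dots,(x_n,y_n)$ of $(X,Y)$, a squared seminorm $J$ on $\cH$ and a number $\lambda>0$, the regularized estimator is
\begin{equation}\label{eq:est}
(\hat\alpha_{n\lambda},\hat\beta_{n\lambda})\in\mathop{\arg\min}_{\alpha\in\R,\ \beta\in\cH}
\Biggl\{\frac1n\sum_{i=1}^n\Bigl(y_i-\alpha-\int_\cT x_i\beta\Bigr)^2+\lambda J(\beta)\Biggr\}.
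\end{equation}

The main result of Yuan and Cai (2010), their Theorem 6, gives the rate of convergence of $\hat\beta_{n\lambda}$ in a scale of norms $\|\cdot\|_a$, $0\le a\le1$. Their Theorem 7 shows that the rate cannot be improved. Our purpose is to prove these two theorems more simply.

The original proof uses the linearization method of Silverman (1982) and Cox and O'Sullivan (1990); see Gu (2013) for a textbook account. It introduces a population minimizer and a linear approximation to the estimator, bounds the three resulting errors, and absorbs the last of them in an auxiliary norm. Later work relaxes the assumptions or treats other regularization schemes [Cai and Yuan (2012); Tong and Ng (2018); Gupta, Sivananthan and Sriperumbudur (2024)]. All of these analyses rest on a weighted bound for the difference between the sample and population covariance operators. The simplest argument we know for a neighboring result is that of Mourtada and Rosasco (2022) for ridge regression. It avoids such a bound by combining a bias--variance decomposition with exchangeability and operator concavity. However, it requires bounded covariates and a penalty without null space, and it treats only the prediction error.

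Our argument is as follows. Add one observation to the sample and refit. Let $\ell$ be the leverage of the new observation, $\varepsilon$ its noise, and $e$ the error that the original estimator makes there. The new residual is exactly $(1-\ell)(\varepsilon-e)$. The fit does at least as well as the truth, so by symmetry
\[
E\bigl[(1-\ell)^2(\varepsilon-e)^2\bigr]\le E\varepsilon^2+\lambda J(\beta_0).
\]
Since $\ell$ is small on average, $e$ is small with high probability. Now a fourth moment condition prevents an affine functional with a large mean square from being small at most new observations. Hence the prediction risk is small too. The same comparison with the truth bounds $J(\hat\beta_{n\lambda})$, and these two bounds give all the intermediate norms. The only probabilistic inequalities needed for the upper bound are those of Markov and Paley--Zygmund, applied to scalar variables.

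The ingredients have a long history. The leave-one-out identity is that of Craven and Wahba (1979). Its use with symmetry and the optimality of the fit goes back to Forster and Warmuth (2002), and related stability bounds are due to Zhang (2003). Ridge versions appear in Va\v{s}kevi\v{c}ius and Zhivotovskiy (2020), Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy (2023) and Park, Bloebaum and Kasiviswanathan (2025). Lemma~\ref{le:loo} below is a variant of these arguments. There, large leverages are handled by bounding the covariates or by modifying the predictor. The Paley--Zygmund inequality underlies the small-ball method [Koltchinskii and Mendelson (2015); Mendelson (2015)], where it is combined with a uniform bound for an empirical process. The step we have not seen elsewhere is to apply it only to the fitted functional at the left-out point. This allows large leverages to be discarded, with no boundedness, no change of estimator and no empirical process.

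Section~\ref{sec:hat} records the properties of the hat matrix that we use. Section~\ref{sec:diag} sets up the coordinates in which the norms are defined. The upper and lower bounds are stated in Section~\ref{sec:rates}. Section~\ref{sec:proofs} contains all proofs, and no result of Yuan and Cai (2010) is assumed in them.

\section{Hat matrix}\label{sec:hat}

We take the penalty as in Yuan and Cai (2010). There is an orthogonal decomposition $\cH=\cH_0\oplus\cH_1$ in which $\cH_0$ has finite dimension $N$ and $\cH_1$ has a continuous reproducing kernel $K$. If $f_1$ is the component of $f$ in $\cH_1$, then $J(f)=\|f_1\|_\cH^2$. In particular, $\cH$ is separable and its inclusion in $\cL_2$ is bounded. An \emph{affine functional} will mean a map $\eta(x)=\alpha+\int x\beta$ with $\alpha\in\R$ and slope $\beta\in\cH$.

Fix $\tau>0$ and $x_1,\dots,x_m\in\cL_2$. A \emph{fit} to $u\in\R^m$ is an affine functional that minimizes
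\begin{equation}\label{eq:crit}
\sum_{i=1}^m\bigl(u_i-\eta(x_i)\bigr)^2+\tau J(\beta).
\end{equation}
Thus (\ref{eq:est}) is a fit to the responses with $m=n$ and $\tau=n\lambda$. We keep $\tau$ fixed when $m$ changes. Fits need not be unique, and our results hold for any measurable choice. The Euclidean norm is written $|\cdot|$.

\begin{proposition}\label{prop:hat}
Fits exist, and there is a symmetric matrix $H$ with $0\le H\le I$, depending only on $\tau$ and $x_1,\dots,x_m$, such that the following hold.
\begin{enumerate}
\item[(i)] Every fit to $u$ takes the values $Hu$ at $x_1,\dots,x_m$, and its slope $g$ satisfies $\tau J(g)=u'Hu-|Hu|^2$.
\item[(ii)] If $m\ge2$ and $\eta^-$ is a fit to $u_1,\dots,u_{m-1}$ at $x_1,\dots,x_{m-1}$, then
\[
u_m-(Hu)_m=(1-H_{mm})\bigl(u_m-\eta^-(x_m)\bigr).
\]
\end{enumerate}
\end{proposition}

The diagonal entry $H_{ii}$ is called the leverage of $x_i$.

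\section{Simultaneous diagonalization}\label{sec:diag}

Let $C$ be the covariance operator of $X$, and write
\[
V(f,g)=\langle Cf,g\rangle_{\cL_2},\qquad V(f)=V(f,f),\qquad \|f\|_R^2=V(f)+J(f).
\]
We keep the standing assumptions of Yuan and Cai (2010): $Cf\ne0$ for nonzero $f\in\cH_0$, and $V$ has infinite rank on $\cH$, which is implicit in condition (c) below. The next statement is a form of their Proposition 2 and Theorem 3. It is needed to define the norms, and we include its proof for completeness.

\begin{proposition}\label{prop:diag}
The norms $\|\cdot\|_R$ and $\|\cdot\|_\cH$ are equivalent. There are $\omega_k\in\cH$ and $\infty\ge\gamma_1\ge\gamma_2\ge\cdots>0$, with $\gamma_k=\infty$ exactly for $k\le N$, such that
\[
V(\omega_j,\omega_k)=\delta_{jk},\qquad J(\omega_j,\omega_k)=\gamma_k^{-1}\delta_{jk}.
\]
For $f\in\cH$, the coordinates $f_k=V(f,\omega_k)$ satisfy
\begin{equation}\label{eq:diag}
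V(f)=\sum_kf_k^2,\qquad J(f)\ge\sum_k\gamma_k^{-1}f_k^2 .
\end{equation}
Put $Z_k(x)=\int(x-EX)\omega_k$. Then $EZ_k(X)^2=1$ and, with probability one,
\begin{equation}\label{eq:expand}
\int(X-EX)f=\sum_kf_kZ_k(X)\qquad\text{for all }f\in\cH .
\end{equation}
\end{proposition}

If $R$ denotes the reproducing kernel of $\|\cdot\|_R$, the numbers $\nu_k=(1+\gamma_k^{-1})^{-1}$ are the positive eigenvalues of $R^{1/2}CR^{1/2}$. The system $(\gamma_k,\omega_k)$ is thus the one used by Yuan and Cai (2010). Their norms are
\[
\|f\|_a^2=\sum_k(1+\gamma_k^{-a})f_k^2,\qquad0\le a\le1,
\]
where $\gamma_k^{-0}=1$. The case $a=0$ is twice the prediction error $V(f)$. The case $a=1$ is $\|f\|_R^2$ when $V$ is nondegenerate on $\cH$.

\section{Convergence rates}\label{sec:rates}

Suppose that the eigenvalues of $K$ satisfy $\rho_k\asymp k^{-2r}$ with $r>1/2$. Let $s>1/2$ and $M\ge1$. The class $\cF=\cF(s,M,K)$ consists of the laws $F$ of $X$ for which:
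\begin{enumerate}
\item[(a)] the eigenvalues of $C$ satisfy $\mu_k\asymp k^{-2s}$;
\item[(b)] $E\bigl(\int(X-EX)f\bigr)^4\le MV(f)^2$ for all $f\in\cL_2$;
\item[(c)] $\gamma_k\asymp\rho_k\mu_k$.
\end{enumerate}
Write $q=2(r+s)$. Conditions (a) and (c) are used only through
\begin{equation}\label{eq:decay}
c_1k^{-q}\le\gamma_k\le c_2k^{-q}\qquad\text{for }k\ge k_0,
\end{equation}
where $c_1,c_2>0$ and $k_0>N$ are common to the class.

\subsection{Optimal rates of convergence}

The first result is Theorem 6 of Yuan and Cai (2010), together with a quantitative form.

\begin{theorem}\label{th:upper}
Assume (\ref{eq:noise}) and let $\lambda\asymp n^{-q/(q+1)}$. For every $0\le a\le1$ and $B<\infty$,
\begin{equation}\label{eq:upper}
\lim_{D\to\infty}\limsup_{n\to\infty}\ \sup_{F\in\cF,\ \alpha_0\in\R,\ J(\beta_0)\le B}
P\Bigl(\|\hat\beta_{n\lambda}-\beta_0\|_a^2>Dn^{-(1-a)q/(q+1)}\Bigr)=0 .
\end{equation}
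More precisely, there are constants $C_0$ and $n_0$ such that, for all $n\ge n_0$, $t>0$, $F\in\cF$, $\alpha_0\in\R$ and $\beta_0\in\cH$,
\begin{equation}\label{eq:quant}
P\Bigl(\sup_{0\le a\le1}\lambda^{a-1}\|\hat\beta_{n\lambda}-\beta_0\|_a^2>C_0t\bigl(1+J(\beta_0)\bigr)\Bigr)\le C_0\Bigl(\lambda+\frac1t\Bigr).
\end{equation}
\end{theorem}

The second result implies their Theorem 7. It holds at each $F$, so no special design has to be constructed.

\begin{theorem}\label{th:lower}
Let $B>0$, and let $\varepsilon\sim N(0,\sigma^2)$ be independent of $X$. There is $c>0$ such that, for all large $n$, all $F\in\cF$, all $0\le a\le1$ and every estimator $\tilde\beta$,
\[
\sup_{\alpha_0\in\R,\ J(\beta_0)\le B}P\Bigl(\|\tilde\beta-\beta_0\|_a^2>cn^{-(1-a)q/(q+1)}\Bigr)\ge\frac1{14}.
\]
If $EX=0$, the supremum may be restricted to $\alpha_0=0$.
\end{theorem}

\subsection{Remarks on the assumptions}

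We have made explicit three conventions that are tacit in Yuan and Cai (2010). First, their moment conditions on the noise are used conditionally on $X$ in the proof of their Lemma 13. This is (\ref{eq:noise}), with $\sigma^2$ for their $M_2$, and it includes noise independent of $X$. Second, their supremum is written over all $\beta_0\in\cH$, while their bias bound is proportional to $J(\beta_0)$. Third, the constants in (\ref{eq:decay}) must be uniform over $\cF$. The last two conventions are forced: we show at the end of Section~\ref{sec:lowerproof} that without either of them no estimator is uniformly consistent. The bound (\ref{eq:quant}) applies to every $\beta_0\in\cH$.

The proof also gives somewhat more than Theorem~\ref{th:upper}. It bounds the whole prediction risk, including the intercept, by $O_p(\lambda)$. Moreover, condition (b) is used only to obtain (\ref{eq:small}) below. It can therefore be replaced by the small-ball condition that, for some fixed $\kappa>0$,
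\[
P\bigl(\eta(X)^2\ge\kappa E\eta(X)^2\bigr)\ge\kappa\qquad\text{for every affine functional }\eta .
\]
Only the constants change, and no moment of $X$ beyond the second is then needed.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:hat}}

As $\eta$ varies, the pairs $\bigl((\eta(x_i))_{i\le m},\sqrt\tau\beta_1\bigr)$ form a subspace of $\R^m\oplus\cH_1$. It is closed, being the sum of the graph of a bounded operator on $\cH_1$ and a finite-dimensional space. Let $\Pi$ be the orthogonal projection onto it. The criterion (\ref{eq:crit}) is the squared distance from such a pair to $(u,0)$, so $\eta$ is a fit exactly when its pair is $\Pi(u,0)$. Define $Hu$ as the first component of $\Pi(u,0)$. Then $H$ is symmetric, $0\le H\le I$, and
\[
u'Hu=\|\Pi(u,0)\|^2=|Hu|^2+\tau J(g).
\]
This proves (i).

For (ii), let $\tilde u$ be $u$ with its last entry replaced by $\eta^-(x_m)$. In the criterion for $\tilde u$, the functional $\eta^-$ makes the $m$th square vanish and minimizes the rest. It is therefore a fit to $\tilde u$, and
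\[
\eta^-(x_m)=(H\tilde u)_m=(Hu)_m-H_{mm}\bigl(u_m-\eta^-(x_m)\bigr).
\]
Subtracting both sides from $u_m$ gives (ii). \qed

\subsection{Proof of Proposition~\ref{prop:diag}}

Since $C$ is compact, $V$ is represented on $\cH$ by a compact operator. So $V+J$ is represented by a nonnegative operator of the form identity plus compact. This operator is injective by the assumption on $\cH_0$, hence invertible by the Fredholm alternative. The two norms are therefore equivalent.

In the inner product $\langle\cdot,\cdot\rangle_R$, the form $V$ is represented by a compact operator $T$ with $0\le T\le I$, whose eigenspace for the eigenvalue $1$ is $\cH_0$. Let $\nu_1\ge\nu_2\ge\cdots$ be its positive eigenvalues. Choose orthogonal eigenvectors $\omega_k$ with $\|\omega_k\|_R^2=\nu_k^{-1}$, and put $\gamma_k^{-1}=\nu_k^{-1}-1$. The orthogonality relations follow. Since $f_k=\nu_k\langle f,\omega_k\rangle_R$, the spectral theorem gives $f=\sum_kf_k\omega_k+f_\perp$ with $Tf_\perp=0$. Hence $V(f)=\sum_kf_k^2$ and $J(f)=\sum_k\gamma_k^{-1}f_k^2+\|f_\perp\|_R^2$.

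The functional $f\mapsto\int(X-EX)f$ is continuous on $\cH$. Almost surely it vanishes on a countable dense subset of $\ker T$, and so on all of $\ker T$. This gives (\ref{eq:expand}). Also $EZ_k(X)^2=V(\omega_k)=1$.

Finally, if $\iota$ is the inclusion of $(\cH,\|\cdot\|_R)$ in $\cL_2$, then $T=\iota^*C\iota$ and $R=\iota\iota^*$. Thus $T$ and $R^{1/2}CR^{1/2}$ have the same positive eigenvalues, as stated after the proposition. \qed

\subsection{Proof of Theorem~\ref{th:upper}}

Extend the data to an infinite independent sequence $(x_i,y_i)$ with noise variables $\varepsilon_i$. Let $\hat\eta_m$ be a fit to the first $m$ observations, with slope $\hat\beta_m$ and hat matrix $H_m$. For $m\ge2$ put
\[
\ell_m=(H_m)_{mm},\qquad e_m=\hat\eta_{m-1}(x_m)-\eta_0(x_m).
\]
Permuting the observations permutes the residuals and the leverages. So the $m$ residuals have a common law, and $mE\ell_m=E\tr H_m$.

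\subsubsection{Error at a new observation}

\begin{lemma}\label{le:loo}
For $m\ge2$,
\[
mE\bigl[(1-\ell_m)^2e_m^2\bigr]+\tau EJ(\hat\beta_m)\le\tau J(\beta_0)+2\sigma^2E\tr H_m .
\]
\end{lemma}

\begin{proof}
The criterion (\ref{eq:crit}) is no larger at $\hat\eta_m$ than at $\eta_0$. By Proposition~\ref{prop:hat}(ii), the last residual is $(1-\ell_m)(\varepsilon_m-e_m)$. Taking expectations,
\[
mE\bigl[(1-\ell_m)^2(\varepsilon_m-e_m)^2\bigr]+\tau EJ(\hat\beta_m)\le mE\varepsilon_m^2+\tau J(\beta_0).
\]
Condition on $x_1,\dots,x_m,y_1,\dots,y_{m-1}$. This fixes $\ell_m$ and $e_m$, while $\varepsilon_m$ has mean zero and second moment at most $\sigma^2$. As $(1-\ell_m)^2\ge1-2\ell_m$, we obtain
\[
E\bigl[(1-\ell_m)^2(\varepsilon_m-e_m)^2\bigr]\ge E\varepsilon_m^2-2\sigma^2E\ell_m+E\bigl[(1-\ell_m)^2e_m^2\bigr].
\]
Substitute this in the previous display and cancel $mE\varepsilon_m^2$.
\end{proof}

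\subsubsection{Degrees of freedom}

The next lemma is a familiar kind of bound on the effective dimension [cf.\ Zhang (2005)]. Write $z_k=(Z_k(x_1),\dots,Z_k(x_m))'$, so that $E|z_k|^2=m$.

\begin{lemma}\label{le:df}
For every integer $d\ge N$, we have $E\tr H_m\le1+d+(m/\tau)\sum_{k>d}\gamma_k$.
\end{lemma}

\begin{proof}
Let $u\in\R^m$ be orthogonal to the constant vectors and to $z_1,\dots,z_d$, and let $g$ be the slope of a fit to $u$. By (\ref{eq:expand}), $H_mu$ is a constant vector plus $\sum_kg_kz_k$. Hence, by (\ref{eq:diag}),
\[
2u'H_mu=2\sum_{k>d}g_k\,u'z_k\le\tau J(g)+\frac1\tau\sum_{k>d}\gamma_k(u'z_k)^2 .
\]
Proposition~\ref{prop:hat}(i) gives $\tau J(g)\le u'H_mu$, so $u'H_mu\le\tau^{-1}\sum_{k>d}\gamma_k(u'z_k)^2$. Compute the trace in an orthonormal basis in which all but at most $d+1$ vectors are of this kind. Each remaining vector contributes at most $1$. Thus $\tr H_m\le1+d+\tau^{-1}\sum_{k>d}\gamma_k|z_k|^2$, and it remains to take expectations.
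\end{proof}

\subsubsection{From one observation to the norms}

Take $\tau=n\lambda$, $\hat\beta_n=\hat\beta_{n\lambda}$ and $d=\lceil n^{1/(q+1)}\rceil$. Let $n\ge2$ be so large that $d\ge k_0$ and $\lambda\le1$. Put
\[
h=\hat\beta_n-\beta_0,\qquad p=1+d+\frac2\lambda\sum_{k>d}\gamma_k,\qquad\Delta=\lambda J(\beta_0)+\frac{2\sigma^2p}n .
\]
By (\ref{eq:decay}), $\sum_{k>d}\gamma_k\le c_2d^{1-q}/(q-1)$. So, uniformly over $\cF$,
\begin{equation}\label{eq:orders}
p/n=O(\lambda),\qquad\Delta=O\bigl(\lambda(1+J(\beta_0))\bigr).
\end{equation}
Write $\ell=\ell_{n+1}$ and $e=e_{n+1}$. Lemmas~\ref{le:loo} and~\ref{le:df}, with $m=n+1$ and with $m=n$, give
\begin{equation}\label{eq:three}
E\ell\le p/n,\qquad E\bigl[(1-\ell)^2e^2\bigr]\le\Delta,\qquad\lambda EJ(h)\le4\Delta .
\end{equation}
For the last bound we used $J(h)\le2J(\hat\beta_n)+2J(\beta_0)$.

Let $E_n$ and $P_n$ denote expectation and probability given the first $n$ observations. Given these observations, $e$ is a constant $b$ plus the centered variable $\int(x_{n+1}-EX)h$. The prediction risk is therefore $\cE:=E_ne^2=b^2+V(h)$. By condition (b),
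\[
E_ne^4\le8\bigl(b^4+MV(h)^2\bigr)\le8M\cE^2 .
\]
The Paley--Zygmund inequality states that $P(U>EU/2)\ge(EU)^2/(4EU^2)$ for $U\ge0$ with $0<EU^2<\infty$. (Apply Cauchy--Schwarz to $EU/2\le E[U1_{\{U>EU/2\}}]$.) With $U=e^2$ it yields
\begin{equation}\label{eq:small}
P_n(e^2>\cE/2)\ge\frac1{32M}\qquad\text{whenever }\cE>0 .
\end{equation}
Integrate (\ref{eq:small}) over the event $\{\cE>t\Delta\}$, and then use (\ref{eq:three}) and Markov's inequality:
\[
\frac{P(\cE>t\Delta)}{32M}\le P\Bigl(e^2>\frac{t\Delta}2\Bigr)
\le P\Bigl(\ell>\frac12\Bigr)+P\Bigl((1-\ell)^2e^2>\frac{t\Delta}8\Bigr)\le\frac{2p}n+\frac8t .
\]
Also $P(\lambda J(h)>t\Delta)\le4/t$. Since $V(h)\le\cE$ and $M\ge1$,
\begin{equation}\label{eq:final}
P\bigl(V(h)+\lambda J(h)>2t\Delta\bigr)\le\frac{64Mp}n+\frac{260M}t .
\end{equation}

Finally, $x^a\le1+x$ for $x\ge0$ and $0\le a\le1$. Taking $x=\lambda\gamma_k^{-1}$ gives $1+\gamma_k^{-a}\le2\lambda^{-a}(1+\lambda\gamma_k^{-1})$. By (\ref{eq:diag}),
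\[
\|h\|_a^2\le2\lambda^{-a}\bigl(V(h)+\lambda J(h)\bigr)\qquad\text{for all }0\le a\le1 .
\]
With (\ref{eq:orders}) and (\ref{eq:final}), this proves (\ref{eq:quant}). Letting $n\to\infty$ and then $t\to\infty$ gives (\ref{eq:upper}). \qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:lowerproof}

We use the hypercube method of Assouad (1983), as do Hall and Horowitz (2007) and Yuan and Cai (2010), but in the coordinates of the given $F$. Fix an integer $d\ge1$. Let $\theta_{d+1},\dots,\theta_{2d}$ be uniform random signs, independent of each other and of the design and noise. Put
\[
\beta_\theta=\frac\sigma{\sqrt n}\sum_{k=d+1}^{2d}\theta_k\omega_k,\qquad\alpha_\theta=-\int(EX)\beta_\theta .
\]
Then $J(\beta_\theta)\le\sigma^2d/(n\gamma_{2d})$. With $z_k$ as above and $m=n$, the response vector is $\sigma n^{-1/2}\sum_k\theta_kz_k$ plus $N(0,\sigma^2I)$ noise.

Let $W$ count the indices $d<k\le2d$ for which $\theta_k\tilde\beta_k\le0$, where $\tilde\beta_k=V(\tilde\beta,\omega_k)$. Each such index has a coordinate error of at least $\sigma/\sqrt n$, so
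\[
\|\tilde\beta-\beta_\theta\|_a^2\ge(1+\gamma_{d+1}^{-a})\sigma^2W/n .
\]
Given the design and the other signs, $\theta_k$ selects one of two normal laws with covariance $\sigma^2I$ and means $2\sigma|z_k|/\sqrt n$ apart. Every test between them errs with probability at least $\Phi(-|z_k|/\sqrt n)$, where $\Phi$ is the standard normal distribution function. The function $x\mapsto\Phi(-x)$ is convex and decreasing on $[0,\infty)$, and $E|z_k|\le\sqrt n$. By Jensen's inequality, $EW\ge\Phi(-1)d>d/7$. As $W\le d$, it follows that $P(W>d/14)\ge1/14$. Hence, for at least one value of $\theta$,
\begin{equation}\label{eq:cube}
P_\theta\Bigl(\|\tilde\beta-\beta_\theta\|_a^2>(1+\gamma_{d+1}^{-a})\frac{\sigma^2d}{14n}\Bigr)\ge\frac1{14}.
\end{equation}

Now choose $\delta>0$ with $2^q\sigma^2\delta^{q+1}\le c_1B$, and take $d=\lfloor\delta n^{1/(q+1)}\rfloor$. For large $n$, (\ref{eq:decay}) gives $J(\beta_\theta)\le B$ and $\gamma_{d+1}^{-a}\ge c_2^{-a}d^{aq}$. Since $d^{aq+1}/n\asymp n^{-(1-a)q/(q+1)}$ uniformly in $a$, the theorem follows from (\ref{eq:cube}). \qed

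\medskip
To justify the conventions of Section~\ref{sec:rates}, take $d=n$ in (\ref{eq:cube}). If $B\ge\sigma^2/\gamma_{2n}$, then for every estimator there is a slope with $J(\beta_0)\le B$ at which the squared error exceeds $\sigma^2/14$ with probability at least $1/14$. This applies for every $n$ if $B$ is unrestricted. It also applies for fixed $B$ if the constants in (\ref{eq:decay}) may depend on $F$. Indeed, replacing $X$ by $LX$ preserves (a)--(c) and multiplies each $\gamma_k$ by $L^2$, which can be arbitrarily large.

\end{document}
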